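# Failure of the hydrostatic limit for kinetically constrained lattice gases with slow reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the hydrostatic limit and Fick's law can fail for kinetically constrained lattice gases. For every $d\ge2$ and $\varepsilon>0$ we construct a monotone, finite range constraint with all the symmetries of $\mathbb Z^d$. The gas is ergodic at every density, and its diffusion coefficient lies in $[1-\varepsilon,1]$ at all densities up to $1-\varepsilon$. Between equal reservoirs its stationary state is asymptotically Bernoulli. Between any two unequal reservoirs, however dilute, its stationary state has density above $1-\varepsilon$ and carries almost no current. For $d\geq3$, the hydrostatic limit also fails for arbitrarily rare modifications of the Kob–Andersen model.

## 1. Introduction

A reversible lattice gas placed between reservoirs of densities $\alpha\neq\beta$ reaches a stationary state that is rarely explicit. Its macroscopic description is expected to be simple. The density should solve the stationary diffusion equation, and therefore stay between $\alpha$ and $\beta$. This is the *hydrostatic limit*. The current should be given by the equilibrium diffusion coefficient, which is *Fick's law*. Such results are known for gradient models [8, 9], for non-gradient models with non-degenerate rates [12], and for simple exclusion with slow reservoirs [3].

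In a *kinetically constrained lattice gas*, a particle may jump only if suitable sites nearby are empty. Gonçalves, Landim and Toninelli [11] derived the porous medium equation from such a gas. Bonorino, de Paula, Gonçalves and Neumann [5] added slow reservoirs, together with a weak simple exclusion dynamics that removes blocked configurations. They left two problems open: the hydrostatic limit, and the removal of that auxiliary dynamics.

The same questions arise for the cooperative gases used to model glasses, such as the Kob–Andersen model [13]. That model is ergodic at all densities [18], has a diffusive spectral gap [14], and has a positive diffusion coefficient [16]. Its boundary driven stationary state has been simulated and compared with the diffusion equation [1, 15]. It is natural to hope that good equilibrium behavior implies the hydrostatic limit, once the blocked configurations are discarded by restricting to the ergodic component of typical initial data.

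We prove that this is false in every dimension $d\ge2$. Our gas differs from simple exclusion only by forbidding jumps that are very rare in equilibrium at densities up to $1-\varepsilon$. Nevertheless, any difference between the reservoirs makes it fill with particles and jam. Departures from the usual picture have been found for gases with several components [6, 10] and, numerically, in the presence of a phase transition [7]. To our knowledge, this is the first counterexample with one species and Bernoulli reversible measures.

The proof compares two quantities. First, the constraint admits a *trap*, a nearly full configuration whose few vacancies form a counter with exponentially many states. A thin wire joins the reservoirs through the trap, and the particles crossing it drive the counter forward. The trap can dissolve only when the counter is near its beginning, so its lifetime is doubly exponential in the volume. Second, we bound the distance from any configuration of density at most $1-\varepsilon$ in the ergodic component to the empty configuration. This distance is exponential too, but with a smaller exponent than the length of the counter. The comparison shows that such configurations are negligible, and it requires no classification of the other traps.

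The main difficulty is monotonicity. A constraint can demand a vacancy but never a particle, so the counter cannot be coupled rigidly to the transport of particles. We obtain its drift from a ratchet instead.

Computation driven by a chemical bias goes back to Bennett [4]. Exponentially long paths in reversible constrained dynamics appear in [2]. Our counter is a local version of the reflected Gray code. The lower bound on the diffusion coefficient borrows from [16] the idea of treating part of the lattice as an environment, and uses a test flow as in [17].

The constraints below are built for the purpose and have a large range. We do not decide the hydrostatic limit for the unmodified Kob–Andersen model, and we make no claim about the diffusive time scale.

Section 2 states the results and Section 3 defines the constraint. Section 4 derives the results on the driven stationary state from two propositions, which are proved in Sections 5 and 6. Section 7 contains the equilibrium estimates.

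## 2. Statement of results

### 2.1. The model

For $\eta\in\{0,1\}^{\mathbb Z^d}$ and a nearest neighbor bond $b=\{x,y\}$, let $\eta^b$ be obtained by exchanging $\eta(x)$ and $\eta(y)$. Distances between sites are in the supremum norm unless stated otherwise. We write $\nu_\rho$ for the Bernoulli product measure.

**Definition 1.** A *constraint* is a family of functions $c_b:\{0,1\}^{\mathbb Z^d}\to\{0,1\}$ such that:

1. $c_b$ depends on finitely many sites, and not on the endpoints of $b$;
2. $c_b$ is non-increasing in $\eta$, and equals $1$ on the empty configuration;
3. the family is covariant under all isometries of $\mathbb Z^d$.

We call $b$ *open* when $c_b(\eta)=1$. The exchange dynamics $\sum_bc_b(\eta)[f(\eta^b)-f(\eta)]$ is reversible for every $\nu_\rho$.

Let $\Sigma_n=\{1,\dots,n-1\}\times(\mathbb Z/n\mathbb Z)^{d-1}$, and call $\{x_1=t\}$ *layer $t$*. To evaluate $c_b$, we extend a configuration on $\Sigma_n$ periodically in the last $d-1$ coordinates, and by zero outside layers $1,\dots,n-1$. Fix $\alpha,\beta\in(0,1)$, $m>0$ and $\theta\ge0$. With reservoirs as in [3, 5], the generator is
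$$
\begin{aligned}
\mathcal L_nf(\eta)={}&\sum_{b\subset\Sigma_n}c_b(\eta)[f(\eta^b)-f(\eta)]\\
&+\frac m{n^\theta}\sum_{x_1=1}I^\alpha_x(\eta)[f(\eta^x)-f(\eta)]
+\frac m{n^\theta}\sum_{x_1=n-1}I^\beta_x(\eta)[f(\eta^x)-f(\eta)].
\end{aligned}
$$
Here $\eta^x$ is $\eta$ flipped at $x$, and $I_x^\rho(\eta)=\rho(1-\eta(x))+(1-\rho)\eta(x)$.

Every transition can be reversed, so the transitions form an undirected graph. Let $\operatorname{dist}$ be its graph distance, and let $\mathcal E_n$ be the component of the empty configuration $\varnothing$. Let $\pi_n$ be the unique stationary measure on $\mathcal E_n$. We write $|\eta|$ for the number of particles, and define the stationary current by
$$
J_n=\frac m{n^\theta}\sum_{x_1=1}\big(\alpha-E_{\pi_n}[\eta(x)]\big).
$$

### 2.2. Hydrostatic predictions

For $b=(x,x+e_i)$ put $\xi_b=\eta(x+e_i)-\eta(x)$ and $\nabla_bf=f(\eta^b)-f(\eta)$. Let $\tau_x$ denote translation. The diffusion coefficient is given by the variational form of the Green–Kubo formula (see [16]):
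$$
D(\rho)=\frac1{2\rho(1-\rho)}\inf_{f\text{ local}}\sum_{i=1}^dE_{\nu_\rho}\Big[c_{0,e_i}\Big(\delta_{i1}\xi_{0,e_i}-\sum_x\nabla_{0,e_i}\tau_xf\Big)^2\Big].\tag{2.1}
$$
Simple exclusion has $D\equiv1$.

The hydrostatic limit asserts that $\pi_n$ concentrates on a solution of $(D(\bar\rho)\bar\rho')'=0$, with Dirichlet, Robin or Neumann conditions for $\theta<1$, $\theta=1$ or $\theta>1$. In each regime the predicted profile lies between $\alpha$ and $\beta$. In particular, the hydrostatic limit implies
$$
\lim_{n\to\infty}\pi_n\big(n^{-d}|\eta|>\max(\alpha,\beta)+\delta\big)=0\quad\text{for all }\delta>0.\tag{2.2}
$$
For $\theta<1$, Fick's law asserts that
$$
\lim_{n\to\infty}n^{2-d}J_n=\int_\beta^\alpha D(\rho)\,d\rho.\tag{2.3}
$$

### 2.3. Failure of the hydrostatic limit

Let $\lambda(\rho)=\log(\rho/(1-\rho))$.

**Theorem 2.1.** *Let $d\ge2$ and $\varepsilon\in(0,1/16]$. There are a constraint $c$ and a constant $\sigma>0$ such that the following hold for all $m>0$ and $\theta\ge0$.*

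1. *For every $\rho\in(0,1)$, the dynamics on $\mathbb Z^d$ is ergodic under $\nu_\rho$. For $\rho\le1-\varepsilon$ we have $\nu_\rho(c_b=0)\le\varepsilon$ and $1-\varepsilon\le D(\rho)\le1$.*
2. *If $\mu_n$ are product measures with densities bounded away from $1$, then $\mu_n(\mathcal E_n)\to1$. In particular, if $\alpha=\beta$, then $\|\pi_n-\nu_\alpha\|_{\rm TV}\to0$.*
3. *If $\alpha\ne\beta$, then for all large $n$,*
$$
\pi_n\big(|\eta|\le(1-\varepsilon)n^d\big)\le\exp\big(-e^{\sigma n^d/2}\big).
$$
4. *If $\alpha\neq\beta$, then $\limsup_n n^{2-d}|J_n|\le\varepsilon\,|\lambda(\alpha)-\lambda(\beta)|$.*

Thus (2.2) fails for all distinct $\alpha,\beta<1-\varepsilon$. Fick's law fails for all distinct $\alpha,\beta\in[\sqrt\varepsilon,1-\sqrt\varepsilon]$. Indeed, (2.3) predicts a current of magnitude at least $(1-\varepsilon)|\alpha-\beta|$, while item 4 bounds it by $2\sqrt\varepsilon\,|\alpha-\beta|$.

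Let $c^{\rm KA}$ be the Kob–Andersen constraint with parameter $3$: a bond is open if each endpoint has at least two empty neighbors besides the other endpoint. For $d=3$ this is the model of [13].

**Remark 2.2.** Our constraint satisfies $c\ge c^{\rm KA}$. For $d\ge3$, comparison of quadratic forms therefore gives $D(\rho)>0$ for all $\rho\in(0,1)$, by [16]. By [14], it also gives a relaxation time $O(n^2)$ in a cube with equal reservoirs on its whole boundary.

**Theorem 2.3.** *Let $d\ge3$ and $\varepsilon>0$. There are a constraint $c\ge c^{\rm KA}$ and a number $\rho_*>0$ such that $\sup_\rho\nu_\rho(c_b\ne c_b^{\rm KA})\le\varepsilon$, item 2 of Theorem 2.1 holds, and $\pi_n(|\eta|\le\rho_*n^d)\to0$ whenever $\alpha\ne\beta$. Hence (2.2) fails for all distinct $\alpha,\beta<\rho_*$.*

## 3. The constraint

### 3.1. Parameters

We choose integers $g,A,K,h,s$, in this order, with $K\ge5$ odd. Set
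$$
w=3(K+2)s,\qquad L=Aw,\qquad P=(A+2)w,\qquad r=\frac{w^d}{3^{d-1}(K+2)},
$$
$$
B=K^r,\qquad \gamma=\frac r{L^d},\qquad\sigma=\gamma\log K,\qquad\sigma'=\frac{\log B}{P^d}=\Big(\frac A{A+2}\Big)^d\sigma.
$$
Note that $\gamma\le A^{-d}$ and that $\gamma$ does not depend on $s$.

The integer $g\ge4$ is fixed in Section 7 and depends only on $\varepsilon$. Take $A\ge20$ so large that
$$
10A^{-d}\le\varepsilon g^{-d},\qquad\sigma'\ge\Big(1-\frac\varepsilon4\Big)\sigma,\qquad(1-\varepsilon)\frac{1+(2d+2)/A}{1-2A^{-d}}\le1-\frac{3\varepsilon}4.\tag{3.1}
$$
Put $\gamma'=(1-3\varepsilon/4)\gamma$. Since $\log(e/\gamma')/\log K\to1$ as $K\to\infty$, we can choose $K$ and then $h$ with
$$
\gamma'\log\frac e{\gamma'}+h^{-d}\log\big((2h)^d+1\big)\le\Big(1-\frac\varepsilon2\Big)\sigma.\tag{3.2}
$$
Finally, $s$ is sufficiently large in terms of all of these.

### 3.2. The rules

A bond $b$ is open if at least one of the following holds.

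**(R1)** $c_b^{\rm KA}=1$.

**(R2)** For one of the orderings $(x,y)$ of $b$, both of these conditions hold:

- the hyperplane through $x$ orthogonal to $b$ contains two vacancies, other than $x$, within distance $3$ of $x$;
- some translate of $\{0,1\}^d$ contains $y$ but not $x$, and is empty except possibly at $y$.

**(R3)** For each endpoint $x$ of $b$, the cube $x+[-L,L]^d$ contains at least $(1+1/A)r$ vacancies, and each of its $2d$ halves $\{y:\pm(y_i-x_i)\ge0\}$ contains at least $r/A$ vacancies. The endpoints of $b$ are not counted.

**(R4)** Some isometry of $\mathbb Z^d$ maps an *instruction* $(b_0,Z)$ to a pair $(b,Z')$ with all sites of $Z'$ empty.

The instructions form a finite list, up to translation, of pairs consisting of a bond and a finite set disjoint from it. Thus (R1)–(R4) define a constraint.

### 3.3. The instructions

For $q\in\mathbb Z^d$, *cell $q$* is $Pq+[0,P)^d$ and its *core* is $Pq+[0,2w)^d$. Distinct cores are at distance greater than $L$. Each core contains the following parts, in the same positions in every cell and at mutual distances at least $3$.

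- **Registers.** There are $r$ segments of $K$ sites parallel to $e_1$. Relative to the cell, they start at the points of $((K+2)\mathbb Z\times(3\mathbb Z)^{d-1})\cap[0,w)^d$. The choices of one site in each register form the grid $\{0,\dots,K-1\}^r$. Number its vertices $0,\dots,B-1$ along a Hamiltonian path. The cell *has digit $a$* if the $r$ sites of vertex $a$ are empty.

- **A dial.** This is a unit square whose sites are named $-,0,+,1$ in cyclic order. The dial *is at $u$* if site $u$ is empty. It is *parked* at $\pm$ and *running* at $0$ or $1$. A cell with digit $a$ has *phase* $a$ if its dial is at $0$, and phase $B-1-a$ if its dial is at $1$.

- **Tags.** These are single sites named `first`, `last`, `wire`, `plain`, `void`, and $\mathtt{pred}(e)$, $\mathtt{succ}(e)$ for each unit vector $e$. The cell *carries* a tag if that site is empty.

- **A marker.** This is a translate of
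$$
F=\Big\{x\in\prod_{i=1}^d\{0,\dots,2i\}:\ x\ne0,\ \sum_ix_i\text{ even}\Big\}.
$$

No two sites of $F$ are adjacent, and $F$ is connected by steps of Euclidean length $\sqrt2$. It has no nontrivial symmetry, because its bounding box has distinct side lengths and exactly one corner outside $F$.

Let $z_q=Pq+(3w,\dots,3w)$ and $v=(0,2,\dots,2)$. The *wire line* of $q$ is $z_q+\mathbb Ze_1$, and its *fuse line* is $z_q+3e_2+\mathbb Ze_1$. The wire bonds and fuse bonds of $q$ are the bonds $\{x,x+e_1\}$ of these lines with $x$ in cell $q$.

Every instruction at $q$ demands that the markers of the $2d$ cells $q\pm2e_i$ be empty. The further demands are as follows.

**(I1)** The digit of $q$ may change between $a$ and $a+1$ if its dial is running and one of these holds:

- $q$ carries `first`;
- $q$ carries $\mathtt{pred}(e)$, and the dial of $q+e$ is parked at the sign of $(-1)^a$.

The bond opened is the one on which vertices $a$ and $a+1$ differ, and their $r-1$ common sites must be empty.

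**(I2)** The dial of $q$ may change between $\omega\in\{-,+\}$ and $p\in\{0,1\}$ if all of these hold:

- $q$ has digit $0$ when $\omega=-$, and digit $B-1$ when $\omega=+$;
- $q$ carries `first`, or it carries $\mathtt{pred}(e)$ and the dial of $q+e$ is at $\omega$;
- $q$ carries `last` and $p=0$, or it carries $\mathtt{succ}(e)$ and cell $q+e$ has a running dial $u$ and a digit $a$ with $p\equiv u+a\pmod 2$;
- $q$ carries `plain`, or $z_{q-v}$ is empty.

**(I3)** Suppose both cells $q\pm2e_1$ carry `wire`. Then the wire bonds of $q$ not containing $z_q$ are open. The bond $\{z_q-e_1,z_q\}$ is open if $q$ carries `plain` or $q+v$ has phase $B-2$. The bond $\{z_q,z_q+e_1\}$ is open if $q$ carries `plain` or $q+v$ has phase $1$.

**(I4)** The fuse bonds of $q$ are open if $q-2e_1$ carries `void`, and $q+4e_1+v$ carries `last` and has digit $0$.

Each choice among these alternatives demands that a specified finite set, disjoint from the bond, be empty. These are the instructions.

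## 4. Characterization of the stationary measure

From now on $n$ is large, and constants $C$ do not depend on $n$.

**Proposition 4.1.** *If $\eta\in\mathcal E_n$ and $|\eta|\le(1-\varepsilon)n^d$, then*
$$
\operatorname{dist}(\eta,\varnothing)\le Cn^de^{(1-\varepsilon/2)\sigma n^d}.
$$

**Proposition 4.2.** *If $\alpha\neq\beta$, there is $\zeta\in\mathcal E_n$ such that*
$$
\operatorname{dist}(\zeta,\varnothing)\le e^{o(n^d)}\qquad\text{and}\qquad\pi_n(\zeta)\le\exp\big(-e^{(\sigma'-o(1))n^d}\big).
$$

*Proof of Theorem 2.1, item 3.* Every positive transition rate is at least $C^{-1}n^{-\theta}$, and the total rate out of any state is at most $Cn^d$. Stationarity therefore gives $\pi_n(\eta)\le n^C\pi_n(\eta')$ for adjacent states. Hence
$$
\pi_n(\eta)\le n^{C\operatorname{dist}(\eta,\zeta)}\pi_n(\zeta).\tag{4.1}
$$
If $|\eta|\le(1-\varepsilon)n^d$, the two propositions and (3.1) bound the right side by
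$$
\exp\Big(Cn^d\log n\;e^{(1-\varepsilon/2)\sigma n^d}-e^{(1-\varepsilon/3)\sigma n^d}\Big).
$$
Summing over at most $2^{n^d}$ configurations proves the claim. $\square$

*Proof of Theorem 2.1, item 4.* Let $R(\eta,\eta')$ be the transition rate and $Q(\eta,\eta')=\pi_n(\eta)R(\eta,\eta')$. Summing over edges of the transition graph,
$$
\sum_{\{\eta,\eta'\}}\big(Q(\eta,\eta')-Q(\eta',\eta)\big)\log\frac{Q(\eta,\eta')}{Q(\eta',\eta)}=J_n\big(\lambda(\alpha)-\lambda(\beta)\big).\tag{4.2}
$$
Indeed, the terms containing $\log\pi_n$ cancel by stationarity. Exchanges have symmetric rates, and the net creation rates at the two reservoirs are $J_n$ and $-J_n$. Every summand in (4.2) is nonnegative.

Let $\sum'$ run over the pairs in which $\eta'$ arises from $\eta$ by an allowed jump in direction $e_1$. Then
$$
(n-2)J_n=\sum\nolimits'\big(\pi_n(\eta)-\pi_n(\eta')\big),\qquad\sum\nolimits'\frac{\pi_n(\eta)+\pi_n(\eta')}2\le E_{\pi_n}\big[|\Sigma_n|-|\eta|\big].
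$$
By item 3, the last expectation is at most $(\varepsilon+o(1))n^d$. Use the inequality $(a-b)^2\le\frac{a+b}2(a-b)\log\frac ab$, Cauchy–Schwarz and (4.2) to get
$$
(n-2)^2J_n^2\le(\varepsilon+o(1))\,n^d\,J_n\big(\lambda(\alpha)-\lambda(\beta)\big).\qquad\square
$$

## 5. Path lemmas

### 5.1. Emptying layers

**Lemma 5.1.** *Let $t\ge2$. Suppose layers $1,\dots,t-1$ are empty and layer $t$ has two vacancies at distance at most $3$. Then layer $t$ can be emptied in at most $n^d$ transitions, leaving the other layers as they were.*

*Proof.* A particle of layer $t$ within distance $3$ of two vacancies of that layer can jump to layer $t-1$ by (R2). It then travels to layer $1$ by (R1) and is removed. We first use this to obtain two adjacent vacancies. Every neighbor of a connected set of at least two vacancies is within distance $2$ of two of them, so that set can be enlarged to the whole layer. $\square$

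*Proof of Theorem 2.1, item 2.* With probability at least $1-ne^{-n/C}$, every layer contains two adjacent vacancies. The reservoir empties layer $1$, and Lemma 5.1 empties the others. If $\alpha=\beta$, reversibility gives $\pi_n=\nu_\alpha(\,\cdot\mid\mathcal E_n)$. $\square$

### 5.2. Distance to the empty configuration

**Lemma 5.2.** *Every $\eta\in\mathcal E_n$ is joined to $\varnothing$ by a path that creates no particle.*

*Proof.* Take any path from $\eta$ to $\varnothing$. Perform the same exchanges, skip the creations, and perform each removal if the site is occupied. By induction, the new configuration always lies below the original one. Its exchanges are allowed by monotonicity, and it ends at $\varnothing$. $\square$

Partition $\Sigma_n$ into boxes with sides between $h$ and $2h$. The *counts* of $\eta$ are its numbers of particles in these boxes. A box is *free* if (R3) opens all its bonds in every configuration with the same counts as $\eta$.

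**Lemma 5.3.** *If $|\eta|\le(1-\varepsilon)n^d$, the boxes that are not free contain at most $\gamma'n^d$ vacancies in total.*

*Proof.* Let $H_0=[-L,L]^d$, and let $H_1,\dots,H_{2d}$ be its halves. Consider two configurations with the same counts, and two sites $x,y$ in the same box. The number of vacancies of the first in $x+H_k$ and that of the second in $y+H_k$ differ by at most $C(d)hL^{d-1}$.

Put $\Delta=r/((2d+1)A)$. Since $s$ is large, $\Delta\ge C(d)hL^{d-1}+2$. Set $M_0=(1+1/A)r+\Delta$ and $M_k=r/A+\Delta$ for $k\ge1$. Every vacancy in a box that is not free then belongs to one of the sets
$$
Y_k=\{y\in\Sigma_n:\ \eta(y)=0,\ y+H_k\text{ contains at most }M_k\text{ vacancies}\}.
$$

Fix $k$, and choose a sign so that $\Lambda=\pm[0,L)^d\subset H_k$. For $y\in Y_k$, the cube $y+\Lambda$ contains at least $L^d-2r$ particles.

Conversely, a particle $x$ lies in at most $M_k$ of these cubes. To see this, note that the corresponding vacancies $y$ all lie in $x-\Lambda$. They therefore all lie in $y_0+H_k$, where $y_0$ is one of them, chosen extremal in the direction opposite to the half $H_k$ if $k\ge1$.

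Thus $|Y_k|(L^d-2r)\le M_k|\eta|$. Summing over $k$ and using (3.1),
$$
\sum_k|Y_k|\le\frac{\gamma\,(1+(2d+2)/A)}{1-2\gamma}(1-\varepsilon)n^d\le\gamma'n^d.\qquad\square
$$

*Proof of Proposition 4.1.* The *type* of a configuration consists of its counts and of the set of its vacancies in boxes that are not free. Two configurations of the same type are at distance at most $Cn^d$. Indeed, exchanges inside a box preserve the counts, so each free box can be rearranged at will.

By Lemma 5.3 and (3.2), the number of types of configurations with at most $(1-\varepsilon)n^d$ particles is at most
$$
\big((2h)^d+1\big)^{(n/h)^d}\,(e/\gamma')^{\gamma'n^d}\le e^{(1-\varepsilon/2)\sigma n^d}.
$$
The path of Lemma 5.2 visits only such configurations. Follow it, but on entering a type go directly, in at most $Cn^d$ steps, to the last configuration of that type on the path. Each type is then entered at most once. $\square$

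## 6. The trap

The reflection $x_1\mapsto n-x_1$ exchanges the reservoirs. We may therefore assume that $\alpha<\beta$.

### 6.1. Trap configurations

Let $S$ be the union of layers $2,\dots,n-2$. Translate the grid of cells along $e_1$ so that no core comes within distance $3$ of layer $1$ or layer $n-1$. This is possible because $A\ge20$. Index the cells so that the cores contained in $S$ are those with $1\le q_1\le n_1$. Layer $1$ then lies in the cells with $q_1=0$, and layer $n-1$ in those with $q_1=n_1$.

Put $n_2=\lfloor n/P\rfloor-20$. A cell is

- *marked* if $1\le q_1\le n_1$ and $-2\le q_i\le n_2+2$ for $i\ge2$;
- *working* if $4\le q_1\le n_1-3$ and $2\le q_i\le n_2$ for $i\ge2$.

There are $W=(1+o(1))(n/P)^d$ working cells. Traverse them by a nearest neighbor Hamiltonian path that starts at $4e_1+v$ and exhausts each value of $q_1$ before the next. Number them backwards along this path, so that $4e_1+v$ has number $W$.

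Let $j$ be the number of the cell $q^*=(n_1-3-\lfloor\sqrt n\rfloor)e_1+v$. Then
$$
C^{-1}n^{d-1/2}\le j\le Cn^{d-1/2}.\tag{6.1}
$$
The *wire* is the part in $S$ of the wire line of cell $0$. It contains the site $z=z_{q^*-v}$. The *fuse* is the part of the fuse line of cell $0$ in layers $3,\dots,n-3$.

In a *trap configuration*, the wire and layers $1$ and $n-1$ are arbitrary. All other sites are occupied, with the following exceptions.

- The fuse and the markers of the marked cells are empty.
- In each working cell, each register and the dial contain exactly one vacancy. We write $a_i$ and $u_i$ for the digit and dial of working cell $i$.
- Working cell $i$ carries the tag $\mathtt{pred}$ pointing to cell $i-1$, or `first` if $i=1$. It carries the tag $\mathtt{succ}$ pointing to cell $i+1$, or `last` if $i=W$. It carries `plain` unless $i=j$.
- The cells $q_1e_1$, $1\le q_1\le n_1$, carry `wire`. They also carry `plain`, except for $q^*-v$.

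**Lemma 6.1.** *In a trap configuration, the allowed exchanges that change the configuration are exactly the following.*

1. *The moves (I1) and (I2) in the working cells. Among these, only the moves of $u_j$ require $z$ to be empty.*
2. *The exchanges along the wire and between its ends and the reservoir layers. The bond to the left of $z$ is open only when cell $j$ has phase $B-2$. The bond to its right is open only when cell $j$ has phase $1$.*
3. *The exchanges on fuse bonds of cell $0$, when $a_W=0$.*
4. *The exchanges within layer $1$ or layer $n-1$ allowed by (R1) or (R2).*

*Proof.* We examine each rule.

*Rule (R1).* A jump from $x$ to $y$ needs three empty neighbors of $x$ and two of $y$. If $y\in S$, then $y$ is on the wire or the fuse, since the other vacancies of $S$ are isolated. A site of $S$ on or next to these lines has at most two empty neighbors. Hence $x\notin S$, and $y$ is an end of the wire. But then $y$ has at most one empty neighbor. If $y\notin S$ and $x\in S$, then $x$ is in layer $2$ or $n-2$ and has at most two empty neighbors. So both endpoints lie in a reservoir layer.

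*Rule (R2).* The unit cube in this rule meets two layers. Its face in the layer not containing $y$ is empty. That face cannot lie in $S$, since no layer of $S$ has adjacent vacancies. Up to reflection, $y$ therefore lies in layer $1$ or $2$.

Layer $2$ has at most one vacancy, the end of the wire. If $y$ is in layer $1$, this excludes $x$ in layer $2$. If $y$ is in layer $2$, then $d=2$ and $y$ is an occupied neighbor of the end of the wire. All empty neighbors of $y$ then belong to the cube. Thus $x$ is also occupied, and the exchange changes nothing.

*Rule (R3).* The cube of radius $L$ around a vacancy in a working core contains at most $r+C(d)<(1+1/A)r$ vacancies. The cube around any other vacancy of $\Sigma_n$ meets no working core. Its half pointing towards the middle layer contains at most $C(d)L^{d-1}<r/A$ vacancies. So (R3) opens no bond with an empty endpoint.

*Rule (R4).* Suppose an isometric image of an instruction opens $b\subset\Sigma_n$. Of its $2d$ markers, one lies between $P$ and $3P$ layers to the right of $b$, and one lies similarly to the left. At least one of these two is contained in $S$.

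Two vacancies of $S$ at Euclidean distance $\sqrt2$ belong to the marker of a single marked cell. Since $F$ is connected by such steps, the image marker coincides with one of these markers. Since $F$ has no nontrivial symmetry, the image is an instruction of Section 3.3 at some cell $q$ of our grid, up to a lateral period.

This cell has $0\le q_1\le n_1$ and lies within distance $2$ of a marked cell. The instruction reads only cells within distance $4$ of $q$, so it does not reach the periodic copies of the marked region. We now identify it.

- In (I1) and (I2) the bond lies in the core of $q$, so this core is in $S$. The tags force $q$ to be a working cell and select its correct neighbors.
- In (I3), at least one of $q\pm2e_1$ has its core in $S$. Its tag forces $q\in\mathbb Ze_1$.
- No core in $S$ carries `void`, so (I4) forces $q_1\le2$. Then $q+4e_1+v$ has its core in $S$ and carries `last`. Hence $q=0$.

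Conversely, the markers and tags needed for items 1–3 are empty, either by construction or because they lie outside $\Sigma_n$. $\square$

### 6.2. The counter

In this subsection we disregard the demand that $z$ be empty.

**Lemma 6.2.** *The states $(a_i,u_i)_{i\le W}$ reachable from the state with all digits $0$ and all dials at $-$ form a path $\Gamma$ starting at that state. Along $\Gamma$:*

1. *$a_W$ is non-decreasing;*
2. *the vertices with $u_j$ running form $B^{W-j}$ intervals, called blocks, and consecutive blocks are separated by at most $2W$ vertices;*
3. *each block consists of $B$ intervals of $V$ vertices, on which the phase of cell $j$ is $0,1,\dots,B-1$ in this order. Here $V$ is odd and $B^{j-1}\le V\le2B^{j-1}$.*

*Proof.* Hold cell $i+1$ fixed, with a running dial and $u_{i+1}+a_{i+1}\equiv p\pmod2$. For $i=W$ take $p=0$. We claim that the reachable states of cells $1,\dots,i$ form a path $\Gamma_i^p$ with these properties:

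- at its *minus end*, all digits are $0$ and all dials are at $-$;
- at its *plus end*, all digits are $B-1$ and all dials are at $+$;
- at every other vertex, $u_i=p$.

Let $\Gamma_0^p$ be a single vertex, regarded as both ends, and argue by induction.

When $u_i=p$ and $a_i=a$, the lower cells move along a copy of $\Gamma_{i-1}^{p+a}$, with the superscript taken modulo $2$. Cell $i$ can move only at the ends of this copy. By (I1), copies $a$ and $a+1$ are joined at their plus ends if $a$ is even, and at their minus ends if $a$ is odd.

Since $B$ is odd, the two unused ends are the minus end of copy $0$ and the plus end of copy $B-1$. These are exactly the vertices where (I2) lets $u_i$ park. Once it has parked, all dials up to $i$ are parked, and the only available move is the reverse one. This proves the claim. The number of vertices satisfies $V_i=BV_{i-1}+2$, with $V_0=1$.

Take $\Gamma=\Gamma_W^0$ and $V=V_{j-1}$. Copy $a$ is traversed in the same direction as its parent exactly when $a$ is even. Thus $\Gamma$ traverses each copy of $\Gamma_i^p$ from minus to plus exactly when $p=0$. The blocks are the interiors of the copies of $\Gamma_j^p$, which gives the order of the phases. Between two blocks, some dials park one after another, one digit changes, and the same dials start again. $\square$

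### 6.3. The drift

Identify $\Gamma$ with an interval of integers. Number the blocks on which $a_W\ge1$ by $t=1,\dots,T$. By (6.1),
$$
T=(B-1)B^{W-j-1}=e^{(\sigma'+o(1))n^d},\qquad e^{n^{d-1/2}/C}\le V\le e^{Cn^{d-1/2}}.\tag{6.2}
$$
By Lemma 6.1, the process stays among trap configurations while $a_W\ge1$. The counter performs a simple random walk on $\Gamma$, with rate one in each direction, except that it can enter or leave a block only when $z$ is empty.

In block $t$, let $x_t$ be the middle vertex, $x_t^-$ the first vertex of phase $1$, and $x_t^+$ the last vertex of phase $B-2$. Both $x_t^\pm$ are at distance $V$ from the nearest end of the block. We divide the evolution into *steps*.

- From $x_t$, wait until the counter hits $x_t^-$ or $x_t^+$.
- From $x_t^+$, wait until it hits $x_t$ or the right end of the block. In the second case, continue until it hits $x_t^+$ or $x_{t+1}^-$.
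- From $x_t^-$, proceed symmetrically, ending at $x_t$, $x_t^-$ or $x_{t-1}^+$.

We use only steps that start between $x_1$ and $x_T$. Set $\kappa=1-2V/(BV-1)\in[1/2,1)$.

**Lemma 6.3.** *Uniformly in the configuration at the start of a step, the counter moves*

- *from $x_t$ to each of $x_t^\pm$ with probability $1/2$;*
- *from $x_t^\pm$ to $x_t$ with probability $1-\kappa$;*
- *from $x_t^+$ to $x_{t+1}^-$ with probability $\kappa(1-\alpha+o(1))/2$;*
- *from $x_t^-$ to $x_{t-1}^+$ with probability $\kappa(1-\beta+o(1))/2$.*

*Proof.* The first two assertions are gambler's ruin probabilities. We prove the third; the fourth is symmetric.

Start at $x_t^+$, and let $\tau$ be the hitting time of $x_t$ or the right end of the block. Until $\tau$, the counter is an autonomous random walk, and the bond to the right of $z$ is closed.

Consider the subsystem formed by layer $1$ and the wire up to and including $z$. Given the trajectory of the counter, it is a Markov chain that switches between two generators, according to whether the bond to the left of $z$ is open. Both generators are reversible for $\nu_\alpha$, since their exchange rates are symmetric and their only reservoir has density $\alpha$.

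When that bond is open, the chain is irreducible. It has at most $e^{Cn^{d-1}}$ states, each of mass at least $e^{-Cn^{d-1}}$, and its positive rates are at least $n^{-C}$. The elementary path bound gives a spectral gap of at least $e^{-Cn^{d-1}}$. By (6.2), after time $U=\lfloor\sqrt V\rfloor$ its law is within $o(1)$ of $\nu_\alpha$ in total variation, from any initial state. Later switches do not increase this distance.

With probability $V/(V+U)$, the counter visits $x_t^+-U$ before the right end. With probability $1-O(1/U)$, it then stays within distance $U$ of that vertex for time $U$. During this time the phase is $B-2$, so the bond is open. Consequently,
$$
\mathbb P\big(\text{at time }\tau\text{ the counter is at the right end and }z\text{ is empty}\big)=\kappa(1-\alpha)+o(1).
$$

For the rest of the step, both bonds at $z$ are closed. If $z$ is occupied, the counter cannot leave the block and returns to $x_t^+$. If $z$ is empty, the counter is a simple random walk at distance $V$ from $x_t^+$ and $V+O(W)$ from $x_{t+1}^-$. It reaches the latter first with probability $1/2+o(1)$. $\square$

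### 6.4. Lifetime of the trap

*Proof of Proposition 4.2.* Let $\zeta$ be the trap configuration with the counter at $x_1$, and with the wire and both reservoir layers empty.

We first empty $\zeta$. In at most $BV+2W$ moves, bring the counter to the last vertex with $a_W=0$. By (I4), the particle on the fuse line in layer $2$ can now jump to layer $1$, where it is removed. Each of the layers $2,\dots,n-3$ then has two vacancies at distance $3$, and Lemma 5.1 empties these layers.

Layer $n-2$ has a vacancy and lies between two empty layers. By (R1), any of its particles adjacent to a vacancy of that layer can leave it and be removed. So this layer can be emptied too, and
$$
\operatorname{dist}(\zeta,\varnothing)\le BV+Cn^{d+1}=e^{o(n^d)}.
$$

We next bound $\pi_n(\zeta)$. Fix $1-\beta<p_-<p_+<1-\alpha$ and put $\vartheta=p_-/p_+<1$. Define a decreasing function $f$ on the vertices $x_t,x_t^\pm$ by
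$$
f(x_t^-)-f(x_t)=f(x_t)-f(x_t^+)=\vartheta^t,\qquad f(x_t^+)-f(x_{t+1}^-)=\frac{2(1-\kappa)}{\kappa p_+}\,\vartheta^t.
$$
Choose the additive constant so that $f(x_t)$ is a fixed positive multiple of $\vartheta^t$.

By Lemma 6.3, the mean change of $f$ in one step is zero from $x_t$. From $x_t^+$ it is at most $(1-\kappa)(\vartheta^t-\vartheta^t)=0$. From $x_{t+1}^-$ it is at most $(1-\kappa)(\vartheta^tp_-/p_+-\vartheta^{t+1})=0$. Optional stopping gives, from every trap configuration with the counter at $x_t$,
$$
\mathbb P(\text{the counter hits }x_1\text{ before }x_T)\le\vartheta^{t-1}.\tag{6.3}
$$

Starting from $\zeta$, the jump chain moves the counter straight to $x_2$ with probability at least $n^{-C(BV+2W)}$. By (6.3), it then reaches $x_T$ before $x_1$ with probability at least $1-\vartheta$. Afterwards, each attempt to reach $x_1$ from $x_{T-1}$ before returning to $x_T$ succeeds with conditional probability at most $\vartheta^{T-2}$. The mean number of jumps needed to return to $\zeta$ is therefore at least
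$$
n^{-C(BV+2W)}(1-\vartheta)\,\vartheta^{2-T}.
$$

By Kac's formula, this mean is the reciprocal of the stationary mass of $\zeta$ for the jump chain. Total jump rates lie between $n^{-C}$ and $n^C$, so the mean is at most $n^C/\pi_n(\zeta)$. The claim now follows from (6.2). $\square$

*Proof of Theorem 2.3.* Fix $A=20$ and an odd $K\ge2d+1$. Modify the constraint in three ways:

- delete (R3);
- in (R2), replace the unit cube by a translate of $\{0,\dots,s\}^d$ having $y$ as a corner;
- in the definition of $F$, replace $2i$ by $2is$.

The marker still fits in the core. Lemmas 5.1 and 5.2 are unaffected, so item 2 of Theorem 2.1 still holds. The new (R2) is more restrictive than the old one, and the size of $F$ mattered in Lemma 6.1 only for (R3). Thus Proposition 4.2 also holds.

If $c_b\ne c_b^{\rm KA}$, some neighbor of $b$ is occupied. Moreover, one of at most $Cs^d$ specified sets, each with at least $s^d/C$ sites, is empty. Here $C$ does not depend on $s$. Hence
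$$
\sup_\rho\nu_\rho(c_b\ne c_b^{\rm KA})\le\sup_\rho\min\big\{4d\rho,\ Cs^de^{-\rho s^d/C}\big\}\le\varepsilon
$$
for $s$ large.

Choose $\rho_*\in(0,1)$ with $\rho_*\log(e/\rho_*)\le\sigma'/2$. At most $e^{\sigma'n^d/2}$ configurations have $|\eta|\le\rho_*n^d$. By Lemma 5.2, each of them that belongs to $\mathcal E_n$ is within this distance of $\varnothing$. We conclude by (4.1) and Proposition 4.2. $\square$

## 7. Equilibrium estimates

It remains to prove item 1 of Theorem 2.1.

### 7.1. The diffusion coefficient

Let $\rho\le1-\varepsilon$ and $G=(g\mathbb Z)^d$. Call a site $x$ *bad* if some half of $x+[-L,L]^d$ contains fewer than $2r$ vacancies belonging to $G$. By (3.1), the mean of each such count is at least $\varepsilon(L/g)^d\ge10r$. Chernoff's bound gives $\nu_\rho(x\text{ is bad})\le e^{-r}$.

Call a bond *safe* if neither endpoint is bad or belongs to $G$. Safety depends only on $\eta|_G$, and safe bonds are open by (R3). By translation invariance, $\nu_\rho(c_b=0)\le2e^{-r}\le\varepsilon$.

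For a random function $X$ of bonds, write
$$
\langle X\rangle=g^{-d}\sum_{x\in[0,g)^d}\sum_{i=1}^dE_{\nu_\rho}[X_{x,x+e_i}].
$$
Let $\mathbf e_b$ be the indicator that $b$ is parallel to $e_1$.

**Lemma 7.1.** *If $g$ and then $s$ are large, there is a divergence free flow $\phi$ on the safe bonds, depending only on $\eta|_G$ and covariant under translations by $G$, such that $\langle\phi\,\mathbf e\rangle=1$ and $\langle\phi^2\rangle\le1+\varepsilon$.*

*Proof.* Work separately in each plane parallel to $e_1,e_2$. Join two adjacent unit squares if their common bond is not safe. In this proof $C$ is an absolute constant.

If a square has no bad site within distance $3$, its cluster is either that square alone or the four squares around a site of $G$. The second case concerns a fraction at most $4/g^2$ of the squares.

A given square has a bad site within distance $3$ with probability at most $Ce^{-r}$. If its cluster has diameter greater than $10kL$, a last exit decomposition yields $k$ bad sites. The first is within distance $3$ of the square, consecutive ones are within distance $3L$, and all mutual distances exceed $2L$. The events that such sites are bad are independent, so this has probability at most $(CL^2e^{-r})^k$.

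The clusters are therefore finite. Their mean squared diameter, averaged over the squares of a period, is at most $C/g^2+o(1)$ as $s\to\infty$.

Give each square the *height* equal to the least second coordinate in its cluster. Across a horizontal bond, let $\phi$ be the height above minus the height below. Across a vertical bond, let it be the height on the left minus the height on the right. Set $\phi=0$ in the other directions. This flow is divergence free and vanishes on bonds that are not safe.

The height equals the second coordinate plus a $G$-stationary field $\psi$, which is bounded by the diameter of the cluster. Thus $\phi-\mathbf e$ consists of differences of $\psi$, and has average zero in each direction. It follows that $\langle\phi\,\mathbf e\rangle=1$ and $\langle\phi^2\rangle\le1+C/g^2+o(1)$. We fix $g$ so that $C/g^2\le\varepsilon/2$. $\square$

Let $f$ be local, with support $\Lambda$. Since $\phi_b=0$ on bonds meeting $G$, a change of variables gives
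$$
\sum_bE_{\nu_\rho}[\phi_b\xi_b\nabla_bf]=-2E_{\nu_\rho}\Big[f\sum_{b\cap\Lambda\neq\emptyset}\phi_b\xi_b\Big]=0.
$$
For the last equality, write $\xi_b$ as a difference of the centered variables $\eta(y)-\rho$. The terms with $y\in\Lambda$ cancel because $\phi$ is divergence free. The others have mean zero by independence.

Apply this to the translates of $f$, and put $X_b=\mathbf e_b\xi_b-\sum_x\nabla_b\tau_xf$. With $\chi=\rho(1-\rho)$, stationarity gives $\langle\phi\,\xi X\rangle=2\chi$. Since $\phi$ is supported on open bonds,
$$
(2\chi)^2\le\langle\phi^2\xi^2\rangle\langle cX^2\rangle\le2\chi(1+\varepsilon)\langle cX^2\rangle.
$$
By (2.1), $D(\rho)\ge(1+\varepsilon)^{-1}\ge1-\varepsilon$. Taking $f=0$ gives $D(\rho)\le1$.

### 7.2. Ergodicity

For $d\ge3$, zero is a simple eigenvalue of the generator with constraint $c^{\rm KA}$ in $L^2(\nu_\rho)$, for every $\rho\in(0,1)$ [18]. Since $c\ge c^{\rm KA}$, the same holds for $c$.

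Let $d=2$. We show that, almost surely, $\eta$ and $\eta^b$ are joined by finitely many allowed exchanges. A function with zero Dirichlet form is then invariant under all finite permutations, and is constant by the Hewitt–Savage law.

Write $\Lambda_k=o+[-k,k]^2$. Call the site $o$ *good* if $\Lambda_{k_0}$ is empty and, for every $k\ge k_0$:

- each of the four rows of $2k+1$ sites bordering $\Lambda_k$ contains two disjoint pairs of adjacent vacancies;
- $\Lambda_{k+1}$ contains at most $(2k-15)^2$ particles.

The probability that these two conditions hold for all $k\ge k_0$ tends to one as $k_0\to\infty$. All the events involved are decreasing. By the Harris inequality, a site is good with positive probability when $k_0$ is large. By the ergodic theorem, there is almost surely a good site with $\Lambda_{k_0}\cap b=\emptyset$.

Enumerate $\mathbb Z^2$ along a square spiral around $o$. A rectangle around $o$ is *packed* if its particles form an initial segment of this spiral, at distance at least $5$ from the complement of the rectangle. The last particle of the segment can jump outwards by (R2), and then travel through the surrounding empty region by (R1). By reversing these moves, an isolated particle can be appended to the spiral.

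Suppose a row bordering a packed rectangle contains two adjacent vacancies. As in Lemma 5.1, its particles can jump into the rectangle one at a time by (R2). We append each of them to the spiral. Treating the four sides in turn takes a packed $\Lambda_k$ to a packed $\Lambda_{k+1}$. The bound on the number of particles keeps the spiral inside $\Lambda_{k-7}$, even with one extra particle.

This procedure applies to both $\eta$ and $\eta^b$, because one exchange destroys at most one of two disjoint pairs of vacancies. Once $\Lambda_k\supset b$, the two packed configurations coincide. This completes the proof of Theorem 2.1. $\square$
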